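# The scale law and the complete list of rates for global 1-equivariant harmonic map heat flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Zhou constructed, for each γ > 1, a global 1-equivariant harmonic map flow whose datum decays like $r^{1-\gamma}$, and found three regimes for its bubble scale. We prove a formula for the scale of every global finite-energy solution of degree one, with no smallness, sign or decay assumption. For data with a power tail we find all possible rates and show that each occurs. The trichotomy turns out to be incomplete. The further rates include the quantized family $t^{-k}(\log t)^{-(2k+2)/(2k+1)}$, and they occur only on the threshold of finite-time blow-up.

## 1. Introduction

We study
$$v_t=v_{rr}+\frac{v_r}{r}-\frac{\sin 2v}{2r^2},\qquad v(\cdot,0)=v_0,\qquad E(v)=\pi\int_0^\infty\Big(v_r^2+\frac{\sin^2v}{r^2}\Big)r\,dr. \tag{1.1}$$
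Let $\mathcal E$ be the set of finite-energy functions with $v(0)=\pi$ and $v(\infty)=0$. The minimizers in $\mathcal E$ are $Q_\lambda=\pi-2\arctan(r/\lambda)$, of energy $4\pi$. The *scale* $\lambda(t)$ of a solution is the smallest $r$ with $v(r,t)=\pi/2$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ for two-sided bounds. $L^1$ means $L^1(dr)$.

### Previous results

Wei, Zhang and Zhou [WZZ] proved that for each $\gamma>1$ there **exist** data $v_0\asymp r^{1-\gamma}$ whose solutions are global and satisfy
$$\lambda\asymp \frac{t^{1-\gamma/2}}{\log t}\quad(\gamma<2),\qquad \lambda\asymp1\quad(\gamma=2),\qquad \lambda\asymp\frac1{\log t}\quad(\gamma>2).$$
Dávila and Van Steirteghem [DV] proved, without symmetry, that the degree-one harmonic map is asymptotically stable under small perturbations of size $O(r^{-1-\delta})$.

For arbitrary data, the best result is due to T. Kim, building on Jendrej and Lawrie [JL].

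**Theorem K** ([K, Theorem 1.1]). *A global finite-energy solution of (1.1) either converges to a constant in the energy norm or, up to the symmetries $v\mapsto\pm v+j\pi$, lies in $\mathcal E$ and satisfies $v(t)-Q_{\mu(t)}\to0$ in the energy norm for some $\mu(t)=o(\sqrt t)$.*

The law of the scale is left open there [K, Remark 1.6]. In higher equivariance $D$ it is known. See Gustafson, Nakanishi and Tsai [GNT] near one bubble, K. Kim and Merle [KM] for $D\ge3$, and Jeong and T. Kim [JK] for $D=2$.

### New results

Put
$$m(t)=\int_0^\infty v_0\,e^{-r^2/4t}dr,\qquad \bar m(t)=\int_0^\infty |v_0|\,e^{-r^2/4t}dr .$$

**Theorem 1 (scale law).** *Let $v$ be any global solution with $v_0\in\mathcal E$. Then $\|v_r(t)\|_\infty\sim2/\lambda(t)$, and the following hold.*

*(a) If $v_0\notin L^1$, then*
$$\lambda(t)\log\frac{t}{\lambda(t)^2}=m(t)+o(\bar m(t)).$$
*In particular, if also $v_0\ge0$ for large $r$, then $\lambda\sim m/\log(t/m^2)$.*

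*(b) If $v_0\in L^1$, then $M(t)=\frac12\int_0^\infty(v+\sin v)\,dr$ has a limit $M_\infty\in[0,\infty)$, and $\lambda(t)\log t\to M_\infty$. If $v_0\ge0$, then $M_\infty>0$.*

*(c) If $v_0\in L^1$ and $M_\infty=0$, then every other $\tilde v_0\in\mathcal E$ with $\tilde v_0\le v_0$ leads to finite-time blow-up.*

For $\gamma>1$ and $a\in\mathbb R$ put $\beta=\gamma/2-1$, and define $\omega$ and $\kappa$ as follows.

| Case | $\omega(t)$ | $\kappa$ |
|---|---|---|
| $\beta\notin\mathbb Z$ | $t^{-\beta}/\log t$ | $ac_\gamma/(\gamma-1)$, where $c_\gamma=2^{1-\gamma}\Gamma(1-\gamma/2)$ |
| $\beta=0$ | $1$ | $a/2$ |
| $\beta=1,2,\dots$ | $t^{-\beta}$ | $(-1)^\beta a\,/\,(4^{\beta+1}(\beta+1)!)$ |

**Theorem 2 (all rates).** *Let $v$ be a global solution with $v_0\in\mathcal E$ and $r^{\gamma-1}v_0(r)\to a$ as $r\to\infty$. Then exactly one of the following holds, where $c>0$ depends on $v_0$.*

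- *$(R_0)$: $\beta>0$ and $\lambda\sim c/\log t$.*
- *$(R_k)$, for an integer $1\le k<\beta$: $\ \lambda\sim c\,t^{-k}(\log t)^{-\frac{2k+2}{2k+1}}$.*
- *(Tail): $\kappa\ge0$ and $\lambda/\omega\to\kappa$.*

**Theorem 3 (every rate occurs).** *Fix $\gamma>1$ and $a\in\mathbb R$. Each $(R_k)$ with $0\le k<\beta$ occurs for some smooth $v_0\in\mathcal E$ with $r^{\gamma-1}v_0\to a$. So does (Tail) if $\kappa>0$.*

For $a\neq0$ the list is therefore exact.

- If $\gamma\le2$, the rate of [WZZ] holds for every global solution, with a universal constant. Every datum with $a<0$ blows up in finite time.
- If $\gamma>2$, the rate of [WZZ] is $(R_0)$. All other rates have $M_\infty=0$, so they lie on the blow-up threshold by Theorem 1(c).

The rates $(R_k)$, $k\geq 1$, are infinite-time counterparts of the finite-time rates of Raphaël and Schweyer [RS].

We do not classify finite-time rates. For data decaying faster than every power, Theorem 2 gives either some $(R_k)$ or decay of $\lambda$ faster than every power. We do not exclude the latter.

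### Method and credit

The main new tool is the exact identity of Lemma 4, which replaces the nonlocal modulation equation of [WZZ]. The quantity $q$ below is the one used in [GNT]. Its differential inequality is the equivariant form of the split Bochner formula used by Song and Waldron [SW]. We also use moment expansions as in [DZ], a dominant-mode argument in the style of [MZ], and Ważewski's shooting method. Formal asymptotics for (1.1) go back to [BHK]; our claims of novelty concern rigorous results.

## 2. Preliminaries

We use the standard Cauchy theory [S, JL]:

- The maximal solution on $[0,T_+)$ is continuous in the energy norm and depends continuously on the datum.
- It obeys the energy identity and the comparison principle.
- The associated map into $S^2$ is smooth, with bounded derivatives on compact subintervals of $(0,T_+)$.
- Struwe's ε-regularity theorem holds. In particular, if $T_+<\infty$, a universal amount of energy concentrates at $r=0$.

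We also use standard local parabolic estimates [L].

Write $\|\cdot\|_2$ for the norm of $L^2(r\,dr)$, $\|\cdot\|_1$ for that of $L^1(dr)$, and $\Delta$ for the Laplacian of $\mathbb R^2$. Set
$$q=v_r+\frac{\sin v}{r},\qquad \epsilon=v-Q_\lambda,\qquad L=\log\frac t{\lambda^2},$$
$$F(v)=\frac{v+\sin v}2,\qquad G(v)=\frac{v-\sin v\cos v}2 .$$
Both $F$ and $G$ are odd and nondecreasing. Also $|F|\asymp|v|$ and $|F-v|\asymp|G|\asymp\min(|v|,|v|^3)$.

The energy in $\{r\le\rho\}$ equals
$$\pi\int_0^\rho q^2\,r\,dr+2\pi\big(1+\cos v(\rho)\big). \tag{2.1}$$
Hence $E=4\pi+\pi\|q\|_2^2$, and $\|q\|_2$ is nonincreasing. From Theorem K we use only that $\|q(t)\|_2\to0$ for global solutions in $\mathcal E$.

Let $\mathcal L=\partial_r^2+r^{-1}\partial_r-r^{-2}$, so that $e^{t\mathcal L}\phi=r\,e^{t\Delta_{\mathbb R^4}}(\phi/r)$. The function $v/r$ solves the heat equation on $\mathbb R^4$ with the locally integrable source $2G(v)/r^3$. Its $O(1/r)$ singularity carries no flux. Thus
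$$v(t)=e^{t\mathcal L}v_0+\int_0^te^{(t-s)\mathcal L}\,\frac{2G(v(s))}{r^2}\,ds. \tag{2.2}$$
From $2G(Q_\lambda)=-(r^2Q_\lambda'-rQ_\lambda)'$ and $Q_\lambda=2\lambda/r+O(\lambda^3/r^3)$ we get
$$\int_0^\infty G(Q_\lambda)\,dr=2\lambda,\qquad \int_0^\rho F(Q_\lambda)\,dr=2\lambda\log\frac\rho\lambda+O(\lambda)\quad(\rho\ge\lambda). \tag{2.3}$$

**Lemma 1.** *We have $(\partial_t-\Delta)|q|\le|q|^3/4$, and $\int_0^T\|q\|_\infty^2dt<\infty$ for $T<T_+$. There is $\delta_0\in(0,\frac12)$ such that $\|q(s)\|_2\le\delta_0$ implies*
$$\int_s^{T_+}\|q\|_\infty^2dt\lesssim\|q(s)\|_2^2,\qquad |q(t)|\le2e^{(t-s)\Delta}|q(s)|\quad(t>s).$$

*Proof.* Equation (1.1) reads $v_t=q_r+(1-\cos v)q/r$. Applying $\partial_r+r^{-1}\cos v$ gives
$$q_t=\Delta q-\Big(\frac{2(1-\cos v)}{r^2}-\frac{\sin v}{r}\,q\Big)q .$$
Since $2(1-\cos v)\ge\sin^2v$, the bracket is at least $-q^2/4$. For $t>0$, $q$ is a smooth radial function on $\mathbb R^2$, so Kato's inequality gives the first claim.

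We have $\|e^{t\Delta}\phi\|_{L^2_tL^\infty}\lesssim\|\phi\|_2$. This follows from $\|e^{t\Delta}\phi\|_\infty\lesssim\int e^{-t|\xi|^2}|\hat\phi|\,d\xi$ and the $L^2$-boundedness of the Laplace transform in the variable $|\xi|^2$.

On an interval $[s,s']$ with $s>0$, let $Y$ and $Y_0$ be the $L^2_tL^\infty$ norms of $q$ and $e^{(t-s)\Delta}|q(s)|$. Duhamel's formula and Minkowski's inequality give
$$Y\le Y_0+C\|q(s)\|_2Y^2 .$$
By continuity in $s'$, $Y\le2Y_0$ whenever $\|q(s)\|_2Y_0$ is small.

This smallness holds uniformly for small $s,s'$, because $q$ is continuous in $L^2$. That gives integrability near $t=0$. It also holds for all $s'$ if $\|q(s)\|_2\le\delta_0$. Finally, the maximum principle gives $|q(t)|\le e^{Y^2/4}e^{(t-s)\Delta}|q(s)|$. The case $s=0$ follows by a limit. ∎

In particular, every global solution in $\mathcal E$ satisfies
$$\int_0^\infty\|q\|_\infty^2dt<\infty,\qquad \sqrt t\,\|q(t)\|_\infty\to0. \tag{2.4}$$

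**Lemma 2.** *If $\|q\|_2<\frac12$, then $\|\epsilon\|_\infty\le2\|q\|_2$, and*
$$|\epsilon(r)|\le2\int_\lambda^r(\rho/r)^{1/2}|q|\,d\rho\quad(r\ge\lambda),\qquad |\epsilon(r)|\le2(r+\lambda)\sup_{\rho\le\max(r,\lambda)}|q|\quad(r>0).$$

*Proof.* In the variable $\xi=\log(r/\lambda)$ we have $\epsilon'+c\,\epsilon=rq$ and $\epsilon|_{\xi=0}=0$. Here $c=\int_0^1\cos(Q_\lambda+\theta\epsilon)\,d\theta$ satisfies $|c-\tanh\xi|\le|\epsilon|/2$. As long as $|\epsilon|\le1$, integration from $0$ in either direction gives
$$|\epsilon(\xi)|\le2\Big|\int_0^\xi e^{-|\xi-\xi'|/2}\,|rq|(\xi')\,d\xi'\Big|\le2\|q\|_2<1 .$$
So this bound holds for all $\xi$, and it implies the claims. ∎

Distinguishing the cases $r\le\lambda$, $|v|\le2Q_\lambda$ and $|v|>2Q_\lambda$, we obtain
$$|G(v)|\lesssim Q_\lambda^3+\mathbf 1_{r\ge\lambda}\,\epsilon^2|v|,\qquad \int_0^\infty Q_\lambda^3\,dr\lesssim\lambda. \tag{2.5}$$

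The next estimate is independent of the size of the bubble.

**Lemma 3.** *If $R|q|\le1$ on $[0,R]\times[t-R^2,t]$, then*
$$\sup_{r\le R/2}|q(r,t)|\lesssim R^{-4}\sup_{t-R^2\le s\le t}\int_0^R|v(s)|\,r^2dr. \tag{2.6}$$
*If $\sqrt s\,\|q(s)\|_\infty\le1$ on $[t/2,t]$, then*
$$t\|q(t)\|_\infty\lesssim\sup_{t/2\le s\le t}\int_0^\infty|v(s)|\min(1,r^2/s)\,dr. \tag{2.7}$$

*Proof.* The function $v$ solves $v_t=v_{rr}+v_r/r-cv/r^2$ with $|c|\le1$. For $\rho\le r/2$, interior estimates give
$$|q(r,s)|\lesssim\rho^{-2}\sup_{[s-\rho^2,s]}\int_{r-\rho}^{r+\rho}|v| . \tag{2.8}$$
Scale to $R=1$, and let $I$ be the supremum on the right of (2.6). Taking $\rho=r/4$ gives $|q|\lesssim r^{-4}I$ on $P=\{r\le\frac34\}\times[t-\frac34,t]$.

By Lemma 1, $(\partial_t-\Delta)|q|\le|q|/4$ on $P$. The local maximum estimate for subsolutions holds with any positive exponent. With exponent $\frac14$ it gives
$$\sup_{r\le1/2}|q(r,t)|\lesssim\Big(\iint_P|q|^{1/4}\,r\,dr\,ds\Big)^4\lesssim I .$$
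For (2.7), take $R^2=t/2$. Use (2.6) for $r\le R/2$, and (2.8) with $\rho=R/4$ for $r\ge R/2$. ∎

Let $\mathcal D=\partial_s+\partial_r^2-r^{-1}\partial_r$ and $\chi_T(r,s)=e^{-r^2/4(T-s)}$. Then
$$\mathcal D\chi_T=0,\qquad r^{-1}\partial_r\chi_T=-\frac{\chi_T}{2(T-s)} .$$

**Lemma 4 (mass identity).** *Let $\varphi(r,s)$ be $C^1$ in $s$ and $C^{1,1}$ in $r$, with Gaussian decay and $|\varphi_r|\lesssim r$. Then*
$$\frac d{ds}\int F(v)\varphi\,dr=\int F(v)\,\mathcal D\varphi\,dr+\int G(v)\frac{\varphi_r}r\,dr+\frac12\int q^2\sin v\;\varphi\,dr. \tag{2.9}$$
*If $\varphi\ge0$, the same holds with "$\le$" when $F,G,\sin v$ are replaced by their absolute values.*

*Proof.* Multiply $v_s=q_r+(1-\cos v)q/r$ by $F'(v)=(1+\cos v)/2$. This gives
$$\partial_sF(v)=\partial_r\big(F'(v)q\big)+\tfrac12q^2\sin v,\qquad F'(v)q=\partial_rF(v)+\frac{F(v)-G(v)}r .$$
Integrate by parts twice. The boundary terms $F'(v)q\varphi$ and $F(v)\varphi_r$ vanish at $r=0$. The last claim follows from Kato's inequality, since $F(v)$ and $G(v)$ both have the sign of $v$. ∎

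Taking $\varphi=\chi_T$ and using Gronwall's inequality, we get
$$\int|v(s)|\chi_T\,dr\lesssim\exp\Big(C\int_0^s\|q\|_\infty^2\Big)\,\bar m(T)\qquad(s<T). \tag{2.10}$$
If $v_0\in L^1$, we may let $T\to\infty$. Then $\varphi=1$ is also allowed in Lemma 4, and
$$\|v(t)\|_1\lesssim\exp\Big(C\int_0^t\|q\|_\infty^2\Big)\|v_0\|_1,\qquad M'(t)=\frac12\int q^2\sin v\,dr. \tag{2.11}$$

## 3. Proof of Theorem 1

Constants in this section depend on $v$. For large $t$ put
$$H=1+\bar m(t),\qquad \ell=\log(t/H^2),\qquad R^2=t/\ell,\qquad \theta=t/\ell^2,\qquad T=t+\theta .$$
$H$ is nondecreasing. Also $H=o(\sqrt t)$, because $v_0(\infty)=0$. Thus $\ell\to\infty$, and $H=\sqrt t\,e^{-\ell/2}\ll\sqrt\theta\ll R$.

By (2.9),
$$\int F(v(t))e^{-r^2/4\theta}dr=\int F(v_0)e^{-r^2/4T}dr-\int_0^t\!\!\int\frac{G(v)\chi_T}{2(T-s)}\,dr\,ds+\frac12\int_0^t\!\!\int q^2\sin v\,\chi_T\,dr\,ds. \tag{3.1}$$
We evaluate each term up to $o(H)$.

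**Step 1: shifting the time.** Let $0\le d\le t/\ell$. Splitting the integral at $r^2=16t\ell$ gives
$$\int|v_0|\big(e^{-r^2/4(t+d)}-e^{-r^2/4t}\big)dr\lesssim\frac{d\ell}{t}H+\sqrt t\,e^{-\ell}=\Big(\frac{d\ell}t+e^{-\ell/2}\Big)H .$$
Hence $m(T)=m(t)+o(H)$ and $\bar m(t+R^2)\lesssim H$. By (2.4) and (2.10),
$$\int|v(s)|\chi_T\,dr+\int|v(s)|e^{-r^2/4R^2}dr\lesssim H\qquad(0\le s\le t). \tag{3.2}$$

**Step 2: the left side of (3.1).** Since $v\ge\pi/2$ on $[0,\lambda]$ and $H\ll R$, (3.2) gives $\lambda(t)\lesssim H$. By (2.6) and Lemma 2,
$$|\epsilon(r,t)|\lesssim(r+\lambda)H/R^2\qquad(r\le R/2).$$
Therefore
$$\lambda\log(R/\lambda)\lesssim\int_0^{R/2}Q_\lambda\,dr\le\int_0^{R/2}(|v|+|\epsilon|)\,dr\lesssim H .$$
As $\log(R/\lambda)\gtrsim\ell$, we get
$$\lambda(t)\lesssim H/\ell. \tag{3.3}$$

On the left of (3.1), the region $r\ge R/2$ contributes $O(e^{-\ell/32}H)$, by (3.2). In the remaining region, replacing $v$ by $Q_\lambda$ costs $O(\theta H/R^2)=O(H/\ell)$. By (2.3) and (3.3), the left side equals
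$$\lambda\log(\theta/\lambda^2)+O(H/\ell)=\lambda L+o(H).$$

**Step 3: the $G$-term is $o(H)$.** By (2.5), (3.2) and (3.3), for large $s\le t$,
$$\int|G(v(s))|\chi_T\,dr\lesssim\big(\ell(s)^{-1}+\|q(s)\|_2^2\big)H(t).$$
For all $s\le t$ this integral is $O(H)$. So the times $s\le t/2$ contribute $o(H)$.

For $s\in[t/2,t]$ we have $\ell(s)\ge\ell(t)-\log2$, and hence $\lambda(s)\lesssim H/\ell$. The term $Q_\lambda^3$ in (2.5) thus contributes $O\big(H\ell^{-1}\log(t/\theta)\big)=o(H)$. It remains to prove
$$\int_{t/2}^t\int_{\lambda(s)}^\infty\frac{\epsilon^2|v|\chi_T}{T-s}\,dr\,ds=o(H). \tag{3.4}$$

Let $q^*=2\sup_{\sigma\ge0}e^{\sigma\Delta}|q(t/2)|$. By Lemma 1, $|q(s)|\le q^*$ for $s\ge t/2$. By the maximal theorem and (2.4), $\|q^*\|_2+\sqrt t\,\|q^*\|_\infty\to0$. Define
$$\bar q(r)=\int_0^1q^*(r\sigma)\sigma^{1/2}d\sigma,\qquad w(r)=\min\Big\{\|q^*\|_\infty^2,\ 3\int_r^\infty\bar q^{\,2}\frac{d\rho}\rho\Big\},\qquad \psi(r)=\int_0^rw\,\rho\,d\rho .$$

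Since $r^{3/2}\bar q$ is nondecreasing, $\bar q^{\,2}\le w$. Lemma 2 then gives $\epsilon^2\le4r^2w$ for $r\ge\lambda(s)$. By Minkowski's inequality, $\|\bar q\|_2\le2\|q^*\|_2$. Hence $\|\psi\|_\infty+t\|w\|_\infty\to0$.

As $w$ is nonincreasing,
$$\mathcal D(\psi\chi_T)=\Big(rw'-\frac{r^2w}{T-s}\Big)\chi_T\le-\frac{r^2w}{T-s}\chi_T,\qquad \frac{(\psi\chi_T)_r}r\le w\chi_T .$$
Apply the inequality of Lemma 4 with $\varphi=\psi\chi_T$ on $[t/2,t]$. With (2.4) and (3.2) it gives
$$\int_{t/2}^t\int\frac{r^2w\,|v|\chi_T}{T-s}\,dr\,ds\lesssim\big(\|\psi\|_\infty+t\|w\|_\infty\big)H=o(H).$$
This proves (3.4).

**Step 4: proof of (a).** Here $H\to\infty$. Since $F(v_0)-v_0=o(|v_0|)$ at infinity, the first term on the right of (3.1) is $m(t)+o(H)$.

In the last term of (3.1), the region $\{r\le K,\ s\le K\}$ contributes $O_K(1)$. By (3.2), the rest is at most
$$CH\Big(\int_K^\infty\|q\|_\infty^2ds+\int_0^\infty\sup_{r\ge K}q^2\,ds\Big).$$
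The bracket tends to $0$ as $K\to\infty$, by (2.4) and dominated convergence. Indeed, (2.8) shows that $q(r,s)\to0$ as $r\to\infty$ for each $s>0$. This proves the formula in (a).

If $v_0\ge0$ for large $r$, then $m\sim\bar m$, and inverting the formula gives $\lambda\sim m/\log(t/m^2)$.

**Step 5: proof of (b).** Here $H$ is bounded. By (2.4) and (2.11), $\|v\|_1$ is bounded and $M_\infty$ exists. Dominated convergence in (3.1) gives $\lambda L\to M_\infty$. By (3.3), $\lambda\to0$, so $\lambda\log t\to M_\infty\ge0$.

If $v_0\ge0$, then $v\ge0$ and $|M'|\lesssim\|q\|_\infty^2M$. Hence $M_\infty>0$.

**Step 6: proof of (c).** Consider first any global solution with datum in $L^1$. By (2.5), $\|G(v(s))\|_1\to0$. Lemma 4 with $\varphi=1-\chi_{2t}$ gives
$$\int|v(t)|\min(1,r^2/t)\,dr\lesssim\int|v_0|\big(1-e^{-r^2/8t}\big)dr+\frac1t\int_0^t\|G(v)\|_1ds\to0 .$$
By (2.7), $t\|q\|_\infty\to0$. Hence $M(t)=M_\infty+o(1/t)$, by (2.11).

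Now suppose that the solution $\tilde v$ in (c) is global. Then $\tilde v_0\in L^1$, since otherwise (a) would make $\tilde\lambda\log(t/\tilde\lambda^2)$ negative. By comparison $\tilde v\le v$, so $\tilde M_\infty=0$. Therefore $M-\tilde M=o(1/t)$.

On the other hand, $G$ is nondecreasing, so (2.2) gives
$$v-\tilde v\ge e^{t\mathcal L}(v_0-\tilde v_0)\gtrsim t^{-3/2}\qquad(\sqrt t\le r\le2\sqrt t).$$
Both solutions are small in this region, and $F(v)\ge F(\tilde v)$ everywhere. Thus $M-\tilde M\gtrsim1/t$, a contradiction.

**Step 7: the gradient.** Let $t_i\to\infty$ and $\lambda_i=\lambda(t_i)=o(\sqrt{t_i})$. Put $v_i(r,s)=v(\lambda_ir,\,t_i+\lambda_i^2s)$ for $s\in[-1,0]$.

The energy identity gives $\sup_s\|v_i(s)-v_i(0)\|_2\to0$. With Lemma 2, this shows that $v_i\to Q_1$ uniformly. By (2.1), the energy of $v_i$ in a small fixed disc is below the ε-regularity threshold. So $v_i(\cdot,0)\to Q_1$ in $C^1([0,K])$ for every $K$.

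For $r\ge K$ we have $|\partial_rv_i(r,0)|\le\lambda_i\|q(t_i)\|_\infty+1/K=o(1)+1/K$. Since $\|Q_1'\|_\infty=2$, we conclude that $\lambda\|v_r\|_\infty\to2$. ∎

## 4. Reduction to finitely many modes

In this section $\beta>0$ and $n=\lfloor\beta\rfloor$. Put $\tau=\log t$, $y=r/\sqrt t$ and $V(y,\tau)=\sqrt t\,v(r,t)$. Then
$$V_\tau=\mathcal AV+\mathcal G,\qquad \mathcal A=\mathcal L+\tfrac y2\partial_y+\tfrac12,\qquad \mathcal G=2\sqrt t\,G(v)/y^2 .$$
We use the norm $\|U\|_X=\int_0^\infty|U|\,y^2\langle y\rangle^{2n}dy$, where $\langle y\rangle=(1+y^2)^{1/2}$.

For $j\ge1$ let $P_j$ be the Laguerre polynomial $L^{(1)}_{j-1}$, and set
$$e_j=-\frac y2P_j(y^2/4)\,e^{-y^2/4},\qquad p_j=-\frac{y^2}{4j}P_j(y^2/4).$$
The classical Laguerre identities give, with adjoints and integrals taken in $dy$,
$$\mathcal Ae_j=-je_j,\quad \mathcal A^*p_j=-jp_j,\quad \int e_ip_j=\delta_{ij},\quad \int e_j=-1,\quad \frac{p_j}{y^2}\Big|_{y=0}=-\frac14 .$$
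Each $U\in X$ splits as $U=\sum_{j=1}^nu_je_j+U_\perp$, where $u_j=\int Up_j\,dy$.

**Lemma 5.** *(i) For $\tau\ge0$, $\ \|e^{\tau\mathcal A}U_\perp\|_X\lesssim e^{-(n+1)\tau}\|U_\perp\|_X$.*

*(ii) Let $f$ be bounded and continuous, with $r^{1+2\beta}f\to a$. For $1\le j<\beta$ put $B_j=\int_0^\infty\frac{(-r^2/4)^j}{j!}f\,dr$. If $\beta=n$, define $B_n(\tau)$ by the same integral over $(0,\sqrt t)$. Define $\Psi$ by*
$$\sqrt t\,(e^{t\mathcal L}f)(\sqrt t\,y)=\sum_{j=1}^nB_je^{-j\tau}e_j(y)+\Psi(y,\tau).$$
*Then, for $\tau\ge0$,*
$$|\Psi/y|+|\partial_y(\Psi/y)|\lesssim e^{-\beta\tau}\langle y\rangle^{-2-2\beta},\qquad \Psi_\tau=\mathcal A\Psi-b(\tau)e^{-n\tau}e_n. \tag{4.1}$$
*Put $u_*=-\int\Psi\,dy=O(e^{-\beta\tau})$.*

- *If $\beta\neq n$, then $b=0$ and $u_*=(ac_\gamma+o(1))e^{-\beta\tau}$.*
- *If $\beta=n$, then $b=B_n'\to b_\infty:=\dfrac{(-1)^na}{2\cdot4^nn!}$.*

*Proof.* Let $g_t$ be the heat kernel of $\mathbb R^4$.

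(i) On $W=U_\perp/y$, viewed as a radial function on $\mathbb R^4$, the semigroup acts by
$$W\mapsto e^{-\tau}\int g_{1-e^{-\tau}}(\,\cdot-e^{-\tau/2}z)\,W(z)\,dz .$$
All moments of $W$ of degree less than $2n$ vanish. For $\tau\ge1$, subtract from $g_{1-e^{-\tau}}(\cdot-\xi)$ its Taylor polynomial in $\xi$ of degree less than $2n$. For all $\xi$, the remainder is $O(|\xi|^{2n})$ in $L^1(\mathbb R^4,\langle\cdot\rangle^{2n})$. This gives (i) for $\tau\ge1$. For $\tau\le1$ the semigroup is bounded.

(ii) The rescaled linear solution equals $\int_0^\infty\mathcal K(y,\rho/\sqrt t)f(\rho)\,d\rho$, where
$$\mathcal K(y,\xi)=y\xi^2\int_{S^3}g_1(y\mathbf e-\xi\sigma)\,d\sigma=\frac\xi2e^{-(y^2+\xi^2)/4}I_1(y\xi/2)=\sum_{j\ge1}\frac{(-\xi^2/4)^j}{j!}e_j(y).$$
Here $\mathbf e$ is a unit vector, and the last equality is the Bessel generating function of the Laguerre polynomials. There are three contributions to $\Psi/y$.

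- For $\xi\le1$, the terms $j>n$ of $\mathcal K/y$ sum to $O(\xi^{2n+2}e^{-y^2/8})$. Also $\int_0^{\sqrt t}(\rho^2/t)^{n+1}|f|\,d\rho\lesssim t^{-\beta}$.
- The region $\rho\ge\sqrt t$ contributes at most $Ct^{-\beta}\,g_1*(|z|^{-2-2\beta}\mathbf 1_{|z|\ge1})$.
- For $j<\beta$, the part of $B_jt^{-j}$ coming from $\rho\ge\sqrt t$ is $O(t^{-\beta})$.

The same estimates apply to the $y$-derivative. This gives the bound in (4.1). The equation for $\Psi$ and the limit of $B_n'$ follow by differentiation.

Finally, $\int\mathcal K\,dy=1-e^{-\xi^2/4}$. If $\beta\ne n$, dominated convergence and the Cauchy–Saalschütz formula for $\Gamma(-\beta)$ give
$$u_*=\int_0^\infty f\Big(e^{-\rho^2/4t}-\sum_{j=0}^n\frac{(-\rho^2/4t)^j}{j!}\Big)d\rho=\Big(\frac a2\Gamma(-\beta)+o(1)\Big)(4t)^{-\beta}.\qquad∎$$

Fix such an $f$. Consider a solution in $\mathcal E$ on $[t_0,T_+)$. Put $\tau_0=\log t_0$ and $U=V-\Psi$, and assume
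$$\begin{gathered}\|q(t_0)\|_2\le\delta_0,\qquad v(r,t_0)=O(r^{-1-2\beta}),\qquad U(\tau_0)\in X,\\ \|v(t)\|_1+t\|q(t)\|_\infty\le C_0\quad\text{on }[t_0,T_+).\end{gathered}\tag{H}$$
Comparison with $Ce^{Ct}r^{-1-2\beta}$ on $r\ge1$ shows that the tail bound persists, locally uniformly in time. Hence $\mathcal G$ is continuous in $X$, and
$$U_\tau=\mathcal AU+\mathcal G+be^{-n\tau}e_n$$
holds in $X$ in Duhamel form. Set
$$u_0=M(t),\qquad N=\|U\|_X+e^{-\beta\tau},\qquad Z=t\|q(t)\|_\infty,\qquad S=|u_0|+N+Z .$$
From now on, primes denote $d/d\tau$.

**Proposition 6.** *Assume (H), with $t_0$ large in terms of $C_0$ and $f$. With constants depending only on $C_0$, $\beta$ and $f$,*
$$Z(\tau)\lesssim\sup_{[\tau-1,\tau]}N\quad(\tau\ge\tau_0+1),\qquad Z(\tau)\lesssim Z(\tau_0)\quad(\tau\le\tau_0+1), \tag{4.2}$$
$$\lambda\lesssim S/\tau,\qquad u_0'=O(e^{-\tau}S), \tag{4.3}$$
$$u_j'=-ju_j-\lambda+\delta_{jn}be^{-n\tau}+O(e^{-\tau/2}S)\qquad(1\le j\le n), \tag{4.4}$$
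$$\|U_\perp(\tau)\|_X\lesssim e^{-(n+1)(\tau-\tau_0)}\|U_\perp(\tau_0)\|_X+\int_{\tau_0}^\tau e^{-(n+1)(\tau-\sigma)}\frac{S(\sigma)}\sigma\,d\sigma. \tag{4.5}$$
*Moreover, for every $\eta\in[t^{-1/4},1]$,*
$$\lambda L=u_*+\sum_{j=0}^nu_j+O\big(\lambda(1+|\log\eta|)+\eta^2S+\eta^{-2}\|U_\perp\|_X\big). \tag{4.6}$$

*Proof.* Estimate (4.2) follows from (2.7), (4.1) and Lemma 1. By (H), $\lambda\lesssim1$, so $L\ge\tau-C$ and $\lambda L\lesssim\tau$. By Lemma 2,
$$|\epsilon|\lesssim(r+\lambda)Z/t\lesssim(r+\lambda)/t .$$

*The source.* For $y\ge1$ we have $|V|\lesssim y$, and hence $|V|^3\lesssim|\Psi|^3+y^2|U|$. Therefore
$$\int_{\sqrt t}^\infty|G(v)|\langle y\rangle^{2n}dr\lesssim t^{-1}\int_1^\infty|V|^3\langle y\rangle^{2n}dy\lesssim N/t .$$
For $y\le1$ we use $|G(v)-G(Q_\lambda)|\lesssim Q_\lambda^2|\epsilon|+\epsilon^2(Q_\lambda+|v|)$ and $Q_\lambda\lesssim\lambda/(r+\lambda)$. These give
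$$\int_0^{\sqrt t}|G(v)-G(Q_\lambda)|\,dr+\int_0^\infty G(Q_\lambda)\min(1,y^2)\,dr\lesssim\frac{\tau\lambda+N}t .$$
For any $\phi$ we have $\int\mathcal G\phi\,dy=2\int G(v)\,y^{-2}\phi\,dr$. With (2.3), we obtain
$$\|\mathcal G\|_X\lesssim\lambda+e^{-\tau/2}N,\qquad \int\mathcal Gp_j\,dy=-\lambda+O\big(e^{-\tau/2}(\lambda+N)\big). \tag{4.7}$$

*Matching.* Split $u_0=\int F(v)\,dr$ at $r=\eta\sqrt t$. By (2.3), the inner part is
$$\lambda L+O\big(\lambda(1+|\log\eta|)+\eta^2Z\big).$$
Since $|F(v)-v|\lesssim|G(v)|$, the outer part is $\int_\eta^\infty V\,dy+O(\|\mathcal G\|_X)$. The functions $\Psi$ and $e_j$ vanish linearly at $0$, so
$$\int_\eta^\infty V\,dy=-u_*-\sum_{j=1}^nu_j+O\big(\eta^2N+\eta^{-2}\|U_\perp\|_X\big).$$
This proves (4.6).

Taking $\eta=1$ and absorbing the term $O(\lambda)$ gives $\lambda L\lesssim S$. Also $\|v\|_1\lesssim\lambda L+Z+N\lesssim S$. With (2.11), these bounds give (4.3). Finally, (4.4) and (4.5) follow from (4.7) and Lemma 5(i). ∎

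## 5. Proof of Theorem 2

The alternatives are mutually exclusive. Write $\Lambda=t^\beta\lambda$, so that
$$\Lambda L=(\gamma-1)\tau\Lambda-2\Lambda\log\Lambda. \tag{5.1}$$

**The case $\gamma<2$.** Here $m=(ac_\gamma+o(1))t^{-\beta}$ and $\bar m\lesssim t^{-\beta}$. Theorem 1 gives $\Lambda L\to ac_\gamma$. Since $L\to\infty$, we have $\Lambda\to0$, and (5.1) gives (Tail).

**The case $\gamma=2$.** Theorem 1 gives $\lambda L=(a/2+o(1))\tau$. So $\lambda=O(\tau)$, hence $L\gtrsim\tau$, hence $\lambda=O(1)$. Now (5.1) gives $\lambda\to a/2$.

**The case $\gamma>2$.** Take $f=v_0$. The tail bound propagates from $t=0$, so $U\in X$ by (2.2). By (2.4), (2.7) and (2.11), (H) holds for large $t_0$.

Choose $\delta>0$ with $\beta+\delta<n+1$, and with $k+\delta\le\min(k+1,\beta)$ for all integers $0\le k<\beta$. Choose $K\ge1$ with $|b|\le K\delta/2$. Put
$$A=\sum_{j=0}^n|u_j|+Ke^{-\beta\tau}.$$

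**Step 1: the modes control the solution.** We show that, for large $\tau$,
$$S\lesssim A,\qquad \|U_\perp\|_X\lesssim A/\tau. \tag{5.2}$$

For a large $\tau_1$, let $\phi^\sharp(\tau)=\sup_{\tau_1\le\sigma\le\tau}e^{-(\beta+\delta)(\tau-\sigma)}\phi(\sigma)$. By (4.5) and then (4.2),
$$\|U_\perp\|_X\le C_1e^{-(\beta+\delta)\tau}+\frac C\tau S^\sharp,\qquad S^\sharp\le CA^\sharp+\frac C{\tau_1}S^\sharp+C_1e^{-(\beta+\delta)\tau}.$$
Only $C_1$ depends on $\tau_1$. Take $\tau_1\ge2C$. Since $e^{-(\beta+\delta)\tau}\lesssim A/\tau$, we get (5.2) with $A^\sharp$ in place of $A$.

By (4.3) and (4.4), almost everywhere
$$A'\ge-(\beta+\delta/2)A-CA^\sharp/\tau .$$
So for large $\tau$, the function $e^{(\beta+\delta)\tau}A$ increases whenever $A^\sharp\le2A$. This function tends to infinity, so $A=A^\sharp$ at arbitrarily large times. The equality therefore persists from some time on, which proves (5.2).

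Taking $\eta=\tau^{-1/4}$ in (4.6), we now obtain
$$\lambda L=u_*+\sum_{j=0}^nu_j+O(\tau^{-1/2}A). \tag{5.3}$$

**Step 2: a dichotomy.** For an integer $0\le k<\beta$, let $A_-=\sum_{j\le k}|u_j|$, $A_+=A-A_-$ and $\rho_k=A_-/A$. By (4.3), (4.4) and (5.2),
$$A_-'\ge-kA_--CA/\tau,\qquad A_+'\le-(k+\delta/2)A_++CA/\tau .$$
Hence
$$\rho_k'\ge\tfrac\delta2\rho_k(1-\rho_k)-C/\tau .$$

Suppose that $\rho_k\ge16C/(\delta\tau)$ at some large time. Then $\rho_k'\ge\delta\rho_k/8$ until $\rho_k$ reaches $\frac12$, and $\rho_k\ge\frac12$ from then on. In that range,
$$(1-\rho_k)'\le-\tfrac\delta4(1-\rho_k)+C/\tau .$$
So either $\rho_k=O(1/\tau)$ or $1-\rho_k=O(1/\tau)$.

**Step 3: one mode dominates.** Suppose that the second alternative holds for some $k$, and take the least such $k$. Then $|u_k|=A(1+O(1/\tau))$.

If $k=0$, then $u_0'=O(e^{-\tau}|u_0|)$, so $M_\infty\neq0$. Theorem 1(b) gives $(R_0)$.

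If $k\ge1$, then (5.3) gives $\lambda L=u_k(1+O(\tau^{-1/2}))$. In particular $u_k>0$. By (4.4),
$$\frac{u_k'}{u_k}=-k-\frac1L+O(\tau^{-3/2}).$$
It follows that $\log u_k=-k\tau+O(\log\tau)$. Since $L=\tau-2\log u_k+2\log L+o(1)$, we get $L=(2k+1)\tau+O(\log\tau)$. Therefore
$$\frac{u_k'}{u_k}=-k-\frac1{(2k+1)\tau}+O(\tau^{-3/2}).$$
Integration gives $u_k\sim c'e^{-k\tau}\tau^{-1/(2k+1)}$ with $c'>0$. As $\lambda\sim u_k/L$, this is $(R_k)$.

**Step 4: the tail dominates.** In the remaining case, $u_j=O(A/\tau)$ for all $j<\beta$.

If $\beta\ne n$, then $A\lesssim e^{-\beta\tau}$, and (5.3) gives $\Lambda L\to ac_\gamma$. As before, (5.1) yields (Tail).

If $\beta=n$, put $\alpha=e^{n\tau}u_n$. Then $e^{n\tau}A\lesssim1+|\alpha|$, and
$$\Lambda L=\alpha+O(1+\tau^{-1/2}|\alpha|),\qquad \alpha'=b-\Lambda+O\big(e^{-\tau/2}(1+|\alpha|)\big).$$
Since $\Lambda>0$, the first relation bounds $\alpha$ from below. The second then gives $\alpha=O(\tau)$. So $\Lambda$ is bounded, and (5.1) gives $\Lambda=\frac{\alpha}{(2n+1)\tau}+o(1)$. Thus
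$$\alpha'+\frac\alpha{(2n+1)\tau}=b_\infty+o(1).$$
Integrating, we find $\alpha/\tau\to\frac{2n+1}{2n+2}b_\infty$. Hence $\Lambda\to\frac{b_\infty}{2n+2}=\kappa$. ∎

## 6. Proof of Theorem 3

**The case $\gamma\le2$.** Only (Tail) with $a>0$ has to be realized. Take a smooth $v_0\in\mathcal E$ with the given tail and $0\le v_0\le\pi$. We use the barrier argument of Chang and Ding [CD].

By comparison and (2.2), $0<e^{t\mathcal L}v_0\le v\le\pi$. If $T_+<\infty$, comparison gives $Q_\mu\le v\le\pi$ on $[0,1]\times[T_+/2,T_+)$ for small $\mu$. This excludes a bubble at the origin. So $v$ is global, and Theorem 2 applies.

**The case $\gamma>2$.** Take $f=ar\langle r\rangle^{-\gamma}$. Let the target exponent $p$ be an integer in $[0,\beta)$, or let $p=\beta$ if $\kappa>0$. Let $\tau_0=\log t_0$ be large, and put $\nu=\tau_0^{-1/4}$. Below, $o(\cdot)$ refers to $\tau_0\to\infty$, and constants do not depend on $\tau_0$.

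Define a reference amplitude $h$ and a number $h_0$ by
$$\begin{array}{lll}h=u_p,& h_0=e^{-p\tau_0}&\text{if }p<\beta,\\ h=u_n,& h_0=\tau_0^{1/2}e^{-n\tau_0}&\text{if }p=\beta=n,\\ h=ac_\gamma e^{-\beta\tau},\quad& h_0=h(\tau_0)&\text{if }p=\beta\ne n.\end{array}$$

**Step 1: the data.** Let $J=\mathbb Z\cap[0,p)$, $\vartheta=\frac1{4(n+1)}$ and $d\in[-2,2]^J$. Put $c_j=\vartheta h_0d_j$ for $j\in J$, and $c_p=h_0$ if $p\in\mathbb Z$. All other $c_j$ are zero. Define $\mu\in(0,1)$ by
$$\mu\log(t_0/\mu^2)=h_0\Big(1+\vartheta\sum_{j\in J}d_j\Big).$$
Then $\mu\lesssim h_0/\tau_0$. Let $\zeta$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$v(r,t_0)=\zeta(y)Q_\mu(r)+t_0^{-1/2}\Big(\Psi(y,\tau_0)+\sum_{j=1}^nc_je_j(y)\Big),\qquad y=r/\sqrt{t_0}.$$
This is a smooth datum in $\mathcal E$, and $r^{\gamma-1}v(r,t_0)\to a$.

The quantity $q$ vanishes for $Q_\mu$. So (4.1) gives
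$$|q(r,t_0)|\lesssim h_0t_0^{-1}\langle y\rangle^{-1-2\beta},\qquad \|q(t_0)\|_2\lesssim h_0t_0^{-1/2},\qquad \|v(t_0)\|_1\lesssim h_0\lesssim1 .$$
By Lemma 1, (2.11) and (2.7), (H) holds on the whole lifespan, with $C_0$ independent of $t_0$ and $d$.

The bubble contributes $O(\mu)$ to $\|U(\tau_0)\|_X$. Hence, at $\tau_0$,
$$u_j=c_j+O(h_0/\tau_0)\quad(1\le j\le n),\qquad \|U_\perp\|_X\lesssim h_0/\tau_0,\qquad Z\lesssim h_0 .$$
By (2.3) and the choice of $\mu$,
$$u_0(\tau_0)=\mu\log(t_0/\mu^2)-u_*(\tau_0)-\sum_{j=1}^nc_j+o(h_0)=c_0+o(h_0).$$

**Step 2: trapped solutions do not blow up.** Call the solution *trapped* as long as $|u_j|\le\vartheta h$ for all $j\in J$. We claim that while it is trapped, $h>0$ and
$$S\lesssim h,\qquad \frac{h'}h=-p+O(\nu),\qquad \|U_\perp\|_X+\sum_{j>p}|u_j|\lesssim\nu h,\qquad e^{-\beta\tau}\le\frac{\nu h}2\ \text{ if }p\in\mathbb Z. \tag{6.1}$$

We argue by continuity from the weaker bounds
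$$h>0,\qquad |h'/h+p|\le1,\qquad \|U_\perp\|_X+\sum_{j>p}|u_j|\le h,\qquad e^{-\beta\tau}\le\nu h\ \text{ if }p\in\mathbb Z .$$
These hold strictly at $\tau_0$, by Step 1, (4.3) and (4.4). While they hold, we obtain the bounds in (6.1) in turn.

1. We have $|u_0|+N\lesssim h$, so (4.2) gives $S\lesssim h$.
2. Then (4.3) and (4.4) give $h'/h=-p+O(\nu)$. In particular $h$ stays positive.
3. The modes $j>p$ and $U_\perp$ have linear decay rates at least $\lfloor p\rfloor+1>p+C\nu$. Their initial values and forcing terms are $O(\nu h)$. So (4.4) and (4.5) give the third bound.
4. If $p<\beta$, then $e^{\beta\tau}h$ increases from about $e^{(\beta-p)\tau_0}$. If $p=\beta=n$, then $b_\infty>0$ and
$$(e^{n\tau}h)'\ge b_\infty/2-Ce^{n\tau}h/\tau_0 .$$
The right side is positive when $e^{n\tau}h\le\tau_0^{1/2}$, so $e^{n\tau}h\ge\frac12\tau_0^{1/2}$. In both cases the fourth bound follows.

This proves (6.1). Now (4.6) with $\eta=\nu^{1/4}$ gives $|\lambda L-h|\le h/4+o(h)$. Thus
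$$h/2\le\lambda L\le2h. \tag{6.2}$$
So $\lambda$ is bounded below on bounded trapped time intervals. By (2.1) and Lemma 2, the energy in $\{r\le\rho\}$ is $O(\|q(t_0)\|_2^2+\rho^2/\lambda^2)$. For small $\rho$ this is below the concentration threshold. Hence a trapped solution cannot blow up.

**Step 3: shooting.** If $J$ is empty, the solution is trapped forever. Otherwise put $z_j=u_j/(\vartheta h)$ for $j\in J$. By Step 1, $z(\tau_0)=d+o(1)$. While the solution is trapped, (4.3), (4.4) and (6.1) give
$$z_j'=(p-j)z_j+O(\nu).$$
So $z_jz_j'>0$ whenever $|z_j|=1$.

Suppose that for every $d$ there is a first time $\tau_e(d)\ge\tau_0$ with $|z|_\infty\ge1$. The $u_j$ depend continuously on $d$, by continuous dependence, the tail bound and Duhamel's formula. The exit is transversal, so $\tau_e$ is continuous.

Then $d\mapsto z(\tau_e(d))$ is continuous and nowhere zero on $[-2,2]^J$. On the boundary of this cube $\tau_e=\tau_0$, so the map equals $d+o(1)$ there. Its Brouwer degree is therefore $1$, which is impossible for a map without zeros.

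Hence some $d$ gives a global trapped solution. By (6.1) and (6.2), $\log\lambda=-(p+O(\nu))\tau$ for large $\tau$. Translate $t_0$ to $0$ and apply Theorem 2. For $\nu$ small, the only compatible alternative is $(R_p)$ if $p<\beta$, and (Tail) if $p=\beta$. ∎

## References

[BHK] J. B. van den Berg, J. Hulshof, J. R. King, *Formal asymptotics of bubbling in the harmonic map heat flow*, SIAM J. Appl. Math. 63 (2003).

[CD] K.-C. Chang, W.-Y. Ding, *A result on the global existence for heat flows of harmonic maps from $D^2$ into $S^2$*, in Nematics, Kluwer, 1991.

[DV] J. Dávila, E. Van Steirteghem, *Stability of least-energy solutions of the harmonic map flow from the plane into the 2-sphere*, arXiv:2611.01021.

[DZ] J. Duoandikoetxea, E. Zuazua, *Moments, masses de Dirac et décomposition de fonctions*, C. R. Acad. Sci. Paris 315 (1992).

[GNT] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau–Lifshitz, and Schrödinger maps on $\mathbb R^2$*, Comm. Math. Phys. 300 (2010).

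[JK] U. Jeong, T. Kim, *Classification for the 2-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension 6*, arXiv:2609.27683.

[JL] J. Jendrej, A. Lawrie, *Bubble decomposition for the harmonic map heat flow in the equivariant case*, Calc. Var. PDE (2023), arXiv:2210.14963.

[K] T. Kim, *No bubble trees for the 1-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in low dimensions*, arXiv:2608.22447.

[KM] K. Kim, F. Merle, *On classification of global dynamics for energy-critical equivariant harmonic map heat flows and radial nonlinear heat equation*, Comm. Pure Appl. Math. (2025), arXiv:2404.04247.

[L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MZ] F. Merle, H. Zaag, *Optimal estimates for blowup rate and behavior for nonlinear heat equations*, Comm. Pure Appl. Math. 51 (1998).

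[RS] P. Raphaël, R. Schweyer, *Quantized slow blow-up dynamics for the corotational energy-critical harmonic heat flow*, Anal. PDE 7 (2014).

[S] M. Struwe, *On the evolution of harmonic mappings of Riemannian surfaces*, Comment. Math. Helv. 60 (1985).

[SW] C. Song, A. Waldron, *Harmonic map flow for almost-holomorphic maps*, arXiv:2009.07242.

[WZZ] J. Wei, Q. Zhang, Y. Zhou, *Trichotomy dynamics of the 1-equivariant harmonic map flow*, arXiv, January 2023.
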